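\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
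\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\Amin}{\mathcal{A}_{\min}}
\newcommand{\Amax}{\mathcal{A}_{\max}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\KGL}{KGL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\id}{id}

\title{Perverse schobers and intersection complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

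\begin{abstract}
Koseki and Ouchi attached to a Calabi--Yau hypersurface a perverse
schober on $\bP^1$. In dimension at least two, it categorifies an
intersection complex after discarding the cohomology classes which do
not come from projective space. We categorify the intersection complex
of the whole cohomology, in every dimension. For an arbitrary local
system of smooth and proper categories on a punctured Riemann surface,
we show that the intersection complex can always be categorified for
numerical Grothendieck groups, and we determine when this can be done
for all rational localizing invariants at once. We also exhibit two
obstructions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
A local system on a punctured Riemann surface has a smallest extension
to a perverse sheaf, its intersection complex. A local system of
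categories has many extensions to a \emph{perverse schober} in the sense
of Kapranov--Schechtman \cite{ks15}. One chooses, at each puncture $b$,
a spherical functor $\mcA_b\to\mcD$ whose twist is the monodromy. We call
$\mcA_b$ the \emph{vanishing category}. This paper asks whether these
choices can be made so as to categorify the intersection complex.

Let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $n+2$. Mirror
symmetry leads to a local system $\fL_X$ of categories on
$\bP^1\setminus\{0,1,\infty\}$ with fiber $D^b(X)$ and monodromies
\begin{equation}\label{eq:monodromy}
\Phi_\infty=(-)\otimes\mcO_X(1),\qquad
\Phi_1=\ST_{\mcO_X},\qquad
\Phi_0=(\Phi_1\Phi_\infty)^{-1},
\end{equation}
where $\ST$ denotes the spherical twist. Koseki--Ouchi
\cite[Theorem 1.1]{ko} extend $\fL_X$ to a perverse schober. For
$n\geq2$ they prove that its \emph{$H$-part}, whose generic fiber is the
subring $\Lambda_H(X)\subset H^*(X,\bQ)$ generated by the hyperplane
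class, is an intersection complex. They observe that this fails for
$n=1$, and in general for full numerical Grothendieck groups
\cite[Remarks 6.8, 6.9]{ko}. For the full cohomology it always fails,
since their vanishing category at $\infty$ is the derived category of a
smooth hyperplane section. For the quintic threefold this gives $55$
vanishing cycles, where the intersection complex has $3$.

Our main result removes both the passage to $H$-parts and the assumption
$n\geq2$. Let $\bL_X$ be the local system with fiber $H^*(X,\bQ)$ induced
by $\fL_X$. The cohomology of a dg category is understood as its rational
topological $K$-theory $\Ktop_\bQ$ \cite{bla16}.

\begin{thm}[Theorem \ref{thm:hyp}]\label{thm:intro1}
For every $n\geq1$, the local system $\fL_X$ extends to a perverse
schober $\fP$ on $\bP^1$ such that
\[
\Ktop_\bQ(\fP)\simeq\IC(\bL_X).
\]
The same schober decategorifies to an intersection complex under
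Hochschild homology, rational algebraic $K$-theory, and every other
rational localizing invariant (Definition \ref{def:inv}).
\end{thm}

We deduce this from a result on arbitrary local systems. Recall that an
element $N$ of a ring is (von Neumann) \emph{regular} if $NgN=N$ for some
$g$.

\begin{thm}[Theorems \ref{thm:num} and \ref{thm:criterion}]\label{thm:intro2}
Let $\Sigma$ be a Riemann surface and $B\subset\Sigma$ a finite set. Let
$\fL$ be a local system of dg categories on $\Sigma\setminus B$ with
smooth and proper fiber $\mcD$ and local monodromies $\Phi_b$.
\begin{enumerate}
\item $\fL$ extends to a perverse schober with proper vanishing
categories which categorifies the intersection complex for the full
numerical Grothendieck groups. If $\fL$ is a local system of
$n$-Calabi--Yau categories, then this schober is $n$-Calabi--Yau.
\item $\fL$ extends to a perverse schober which categorifies the
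intersection complex for all rational localizing invariants if and only
if $1-[\Phi_b]$ is regular in the ring $K_0(\Fun(\mcD,\mcD))_\bQ$ for
every $b\in B$.
\end{enumerate}
\end{thm}

Part (1) applies, for example, to all Calabi--Yau complete intersections
and all K3 surfaces. The schobers that we construct in both theorems
satisfy the original definition of \cite{ks15}; the signs introduced in
\cite{ko} are not needed.

Theorem \ref{thm:intro1} has a cost. Its vanishing categories are large,
and we do not claim that they are smooth or proper, or that $\fP$ is
Calabi--Yau. One would like to categorify the intersection complex of the
full cohomology for every local system, and to do so with
\emph{geometric} categories, that is, admissible subcategories of derived
categories of smooth projective varieties. The categories in \cite{ko}
are of this kind. Neither wish can be granted in general.

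\begin{thm}[Propositions \ref{prop:AJ}, \ref{prop:disc} and \ref{prop:K3}]
\label{thm:intro3}\leavevmode
\begin{enumerate}
\item There is a local system on $\bP^1\setminus\{0,\infty\}$, with fiber
the derived category of an elliptic curve, which has no extension $\fP$
such that $\Ktop_\bQ(\fP)$ is the intersection complex.
\item Suppose that $n$ is odd and $n+2$ is not a square, as for the
quintic threefold. Then $\fL_X$ has no extension $\fP$ with geometric
vanishing categories and $\Ktop_\bQ(\fP)\simeq\IC(\bL_X)$.
\item For a general quartic K3 surface, such an extension exists (with
the signs of \cite{ko}).
\end{enumerate}
\end{thm}

\subsection{Idea of proof}
The problem is local at the punctures. Segal \cite{seg18} writes any
autoequivalence $\Phi$ as the twist of the restriction functor from a
square-zero extension. Let $\Amin\subset\Amax$ be the categories of
perfect and of finite dimensional modules over this extension. The Euler
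form of $\Amin$ degenerates exactly along the $\Phi$-invariant classes,
which gives Theorem \ref{thm:intro2} (1).

For finer invariants these classes have to be killed. Any functor from a
category $\mcB$ to $\mcQ=\Amax/\Amin$ gives a new source category
$\Amax\times_\mcQ\mcB$ with the same twist. We take for $\mcB$ a mapping
cone. To map it to $\mcQ$, we have to turn a relation in the Grothendieck
group of functors into an isomorphism of functors. We do this by gluing
in copies of a phantom category, which no localizing invariant detects.
For hypersurfaces, the regularity condition follows from Beilinson's
resolution of the diagonal.

\subsection{Related works}
Besides \cite{ko}, the closest results are those of Donovan
\cite{don19a}, who obtains intersection complexes from schobers attached
to GIT wall crossings, and of \v{S}penko--Van den Bergh \cite{svdb22},
who categorify non-resonant GKZ systems. Segal \cite{seg18} already
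suggests looking for a minimal source category for a given twist.

Our mapping cones are those of Ramzi--Sosnilo--Winges \cite{rsw25}, who
realize every localizing motive by a category. Thomason's theorem
\cite{tho97} was applied to categories of bimodules in a similar spirit
by Efimov \cite{efi23}, and the phantom that we use is Krah's
\cite{kra24}. The proof of the Calabi--Yau property follows the formalism
of \cite{bd19,kps17}. The resolution of a nodal curve in Section
\ref{sec:K3} is cut out of the one of Burban--Drozd \cite{bd11}, as in
\cite{kuz15,cro25}.

\subsection{Open questions}
\begin{enumerate}
\item Can the schober in Theorem \ref{thm:intro1} be chosen proper and
Calabi--Yau? Can it be chosen geometric when $n\geq4$ is even, or when
$n+2$ is an odd square?
\item Is $1-[(-)\otimes\mcO_X(1)]$ regular for every Calabi--Yau complete
intersection?
\end{enumerate}

\subsection{Plan of the paper}
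Section \ref{sec:review} collects background material. Section
\ref{sec:num} treats numerical Grothendieck groups. In Section
\ref{sec:construct} we construct spherical functors with prescribed
decategorification, and in Section \ref{sec:hyp} we apply this to
hypersurfaces. Section \ref{sec:obst} proves Theorem \ref{thm:intro3}.

\begin{NaC}
The base field is $\bC$. Dg categories are essentially small,
pre-triangulated and idempotent complete. Functors are quasi-functors,
and $\Fun(\mcA,\mcB)$ is the dg category they form \cite{toe07}. Tensor
products, quotients and fiber products of dg categories are derived and
idempotent completed. Functors between module categories are derived.
\end{NaC}

\section{Review of dg categories and perverse schobers}\label{sec:review}

\subsection{Localizing invariants}
We put
\[
\Corr(\mcA,\mcB)\coloneqq K_0(\Fun(\mcA,\mcB))\otimes\bQ .
\]
These are the morphism spaces of a $\bQ$-linear category. Every element
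has a positive multiple which is the class of a functor. For a smooth
projective variety $X$ we have $\Corr(D^b(X),D^b(X))=K_0(X\times X)_\bQ$.
A sequence $\mcA\to\mcB\to\mcC$ is \emph{exact} if the first functor is
fully faithful and the second identifies $\mcC$ with $\mcB/\mcA$.

\begin{defin}\label{def:inv}
A \emph{rational localizing invariant} is a functor $\sI$ from the
$\infty$-category of dg categories to the derived $\infty$-category of
$\bQ$ which sends exact sequences to exact triangles and preserves
filtered colimits. We write $\sI_*(\mcA)$ for the homology of
$\sI(\mcA)$. A dg category is \emph{acyclic} if all such invariants
vanish on it.
\end{defin}

Examples are Hochschild homology, non-connective $K$-theory $K_\bQ$, and
$\Ktop_\bQ$ \cite[Theorem 1.1]{bla16}. We regard the homology of the
latter as $\bZ/2$-graded, so that its value on $D^b(X)$ is $H^*(X,\bQ)$.
By additivity, elements of $\Corr(\mcA,\mcB)$ induce linear maps
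$\sI_*(\mcA)\to\sI_*(\mcB)$. In particular $\mcA$ is acyclic if
$[\id_\mcA]=0$.

Given functors $f_i\colon\mcG_i\to\mcC$ for $i=1,2$, the \emph{comma
category} $(f_1\downarrow f_2)$ consists of triples
$(x_1,x_2,\alpha\colon f_1x_1\to f_2x_2)$. It has a semi-orthogonal
decomposition into $\mcG_1$ and $\mcG_2$, and the projections $p_1,p_2$
identify its invariant with $\sI(\mcG_1)\oplus\sI(\mcG_2)$. The cone of
$\alpha$ defines a functor to $\mcC$ of class $[f_2p_2]-[f_1p_1]$.

\begin{thm}[{\cite[Theorem 2.1]{tho97}}]\label{thm:thomason}
Let $\mcS$ be a strictly full triangulated subcategory of an essentially
small triangulated category $\mcT$. Suppose that every object of $\mcT$
is a direct summand of an object of $\mcS$. Then $\mcS$ contains every
object whose class in $K_0(\mcT)$ is zero.
\end{thm}

The next lemma is standard.

\begin{lem}\label{lem:pullback}
Let $\mcN\to\mcC\to\mcQ$ be exact and let $\mcB\to\mcQ$ be any functor.
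Then $\mcN\to\mcC\times_\mcQ\mcB\to\mcB$ is exact, where the first functor
is $z\mapsto(z,0)$.
\end{lem}
\begin{proof}
The first functor is fully faithful. In the quotient by $\mcN$, the
morphism complex from $(x,b)$ to $(x',b')$ is the filtered colimit, over
morphisms $z\to x'$ with $z\in\mcN$, of
\[
\Hom_\mcC(x,\Cone(z\to x'))\times_{\Hom_\mcQ(x,x')}\Hom_\mcB(b,b').
\]
The first factor has colimit $\Hom_\mcQ(x,x')$, so the quotient embeds
fully faithfully in $\mcB$. For $b\in\mcB$, the image of $b\oplus b[1]$ in
$\mcQ$ lifts to $\mcC$ by Theorem \ref{thm:thomason}. Hence $b$ is a
direct summand of an object in the image.
\end{proof}

\subsection{Spherical functors}
Let $S\colon\mcA\to\mcD$ have a left adjoint $L$ and a right adjoint $R$.
Its twist and cotwist are
\[
T=\Cone(SR\to\id),\qquad F=\Cone(\id\to RS)[-1].
\]
By \cite[Theorem 5.1]{al17}, $S$ is spherical if and only if $T$ is an
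equivalence and the composition
\begin{equation}\label{eq:AL}
LT[-1]\to LSR\to R
\end{equation}
is an isomorphism. In that case $F$ is an equivalence and
$R\simeq FL[1]$. Moreover $[SR]=1-[T]$ and $[SL]=1-[T]^{-1}$.

\begin{lem}\label{lem:extend}
Suppose that $L$ and $R$ take values in a full dg subcategory
$\mcA'\subset\mcA$. Then $S$ is spherical if and only if $S|_{\mcA'}$ is,
and their twists agree.
\end{lem}
\begin{proof}
The two functors have the same $T$ and the same morphism \eqref{eq:AL}.
\end{proof}

\subsection{Perverse schobers and their decategorification}
We use the definitions of \cite[Section 3]{ko}. Let $\fL$ be a local
system of dg categories on $\Sigma\setminus B$, with fiber $\mcD$ and
local monodromies $\Phi_b$. Near $b$, a perverse schober $\fP$ extending
$\fL$ is given by a spherical functor $S_b\colon\mcA_b\to\mcD$ with twist
$\Phi_b^{\epsilon_b}$, where $\epsilon_b=\pm1$. The definition of
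\cite{ks15} is the case where all signs are $+1$. Conversely, any choice
of such functors defines an extension of $\fL$; see
\cite[Proposition 4.10]{don19b} and \cite[Proposition 3.10]{ko}.

Let $V$ be either $\sI_*$ or, for proper categories, the rational
numerical Grothendieck group. We obtain a local system $V(\fL)$ and a
perverse sheaf $V(\fP)$, possibly with infinite dimensional stalks. Near
$b$, the latter is given by the diagram
$V(\mcA_b)\rightleftarrows V(\mcD)$ formed by $S_b$ and $R_b$, or by $S_b$
and $L_b$ if $\epsilon_b=-1$.

\begin{defin}
A spherical functor $S$ is \emph{$V$-minimal} if $V(S)$ is injective and
$V(R)$, or equivalently $V(L)$, is surjective.
\end{defin}

If $V(\mcD)$ is finite dimensional, this means that $\dim V(\mcA)$ equals
the rank of $1-T$ on $V(\mcD)$.

\begin{lem}\label{lem:IC}
We have $V(\fP)\simeq\IC(V(\fL))$ if and only if every $S_b$ is
$V$-minimal.
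\end{lem}
\begin{proof}
The question is local \cite[Lemma 6.3]{ko}. Near $b$, the intersection
complex corresponds to the factorization of $1-\Phi_b$ through its image
\cite[Proposition 3.2]{don19a}.
\end{proof}

An \emph{$n$-Calabi--Yau structure} on a proper category $\mcD$ is a
functional $\tau\colon\HH_{-n}(\mcD)\to\bC$ whose associated bimodule map
$\Hom(x,y)\to\Hom(y,x)^*[-n]$ is a quasi-isomorphism. In a local system of
$n$-Calabi--Yau categories, the monodromy is required to preserve $\tau$.
An extension is \emph{$n$-Calabi--Yau} if each shifted cotwist $F_b[n+1]$
is a Serre functor of $\mcA_b$; see \cite{kss20} and
\cite[Definition 3.12]{ko}.

\section{Numerical decategorification}\label{sec:num}
In this section and the next, $\mcD$ is a smooth and proper dg category
and $\Phi$ is an autoequivalence of $\mcD$.

\subsection{Square-zero extensions}
We recall the construction of \cite[Section 2]{seg18}. Write
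$\mcD=\Perf(\Gamma)$ for a smooth and proper dg algebra $\Gamma$. A
$\Gamma$-module is perfect if and only if its total cohomology is finite
dimensional. Choose a cofibrant bimodule $J$ with
$(-)\otimes_\Gamma J\simeq\Phi^{-1}[1]$, and let $\Gamma^+=\Gamma\oplus J$
be the trivial square-zero extension. Let $\Amax$ be the derived dg
category of right $\Gamma^+$-modules with finite dimensional total
cohomology. Since $\Gamma^+$ is proper, we have an inclusion
\[
\iota\colon\Amin\coloneqq\Perf(\Gamma^+)\hookrightarrow\Amax .
\]
Let $S\colon\Amax\to\mcD$ be the restriction along $\Gamma\to\Gamma^+$.

\begin{lem}[\cite{seg18}]\label{lem:segal}
The adjoints $L,R$ of $S$ take values in $\Amin$. The functors $S$ and
$S\iota$ are spherical with twist $\Phi$.
\end{lem}
\begin{proof}
We have $L=(-)\otimes_\Gamma\Gamma^+$ and $R=\Hom_\Gamma(\Gamma^+,-)$. Thus
\[
SR=\id\oplus\Hom_\Gamma(J,-)=\id\oplus\,\Phi[-1],
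\]
and the counit is the first projection. So the twist is $\Phi$. On an
object $d$, the morphism \eqref{eq:AL} is the action map
\[
\Hom_\Gamma(J,d)\otimes_\Gamma(\Gamma\oplus J)\to\Hom_\Gamma(J,d)\oplus d .
\]
It is the identity on the first summand and the evaluation on the second,
so it is an isomorphism because $J$ is invertible. Now apply Lemma
\ref{lem:extend}.
\end{proof}

Let $\kappa\colon\mcD\to\Amax$ be the restriction along the augmentation
$\Gamma^+\to\Gamma$. Define functors $\Amin\to\mcD$ by
\[
\sigma=(-)\otimes_{\Gamma^+}\Gamma,\qquad
\rho=(-)\otimes_{\Gamma^+}J\simeq\Phi^{-1}\sigma[1].
\]
Using $R\simeq L\Phi[-1]$, we get
\begin{equation}\label{eq:sections}
S\kappa\simeq\id,\qquad \sigma L\simeq\id,\qquad \rho R\simeq\id .
\end{equation}
The exact sequence of bimodules $J\to\Gamma^+\to\Gamma$ gives a triangle
$\kappa\rho\to\iota\to\kappa\sigma$. Hence, in the integral Grothendieck
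groups of functors,
\begin{equation}\label{eq:key}
[\iota]=[\kappa](1-[\Phi])[\rho],\qquad [S\iota]=(1-[\Phi])[\rho].
\end{equation}

\subsection{The Euler form and the Serre functor}

\begin{prop}\label{prop:num}
The left and right radicals of the Euler form on $K_0(\Amin)$ coincide.
Let $\Knum(\Amin)$ be the quotient by them. Then the first map in
\[
\Knum(\mcD)\xrightarrow{R}\Knum(\Amin)\xrightarrow{S}\Knum(\mcD)
\]
is surjective and the second is injective.
\end{prop}
\begin{proof}
Let $x,y\in K_0(\Amin)$. The functional $\chi(x,-)$ is defined on
$K_0(\Amax)$, where $y=\kappa Sy$ by \eqref{eq:key}. By adjunction and the
$\Phi$-invariance of $\chi$,
\[
\chi(x,y)=\chi(\sigma x,Sy)=\chi(-\Phi\rho x,(1-\Phi)\rho y)=\chi(Sx,\rho y).
\]
The maps $\sigma$ and $\rho$ are surjective on $K_0$ by
\eqref{eq:sections}. So both radicals consist of the classes whose image
under $S$ is numerically trivial. Therefore $S$ embeds $\Knum(\Amin)$ in
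$\Knum(\mcD)$. By \eqref{eq:key}, its image lies in the image of
$1-\Phi=SR$. Hence $R$ is surjective.
\end{proof}

\begin{prop}\label{prop:CY}
Suppose that $\Phi$ preserves an $n$-Calabi--Yau structure $\tau$ on
$\mcD$. Let $F$ be the cotwist of $S\iota$. Then $F[n+1]$ is a Serre
functor of $\Amin$.
\end{prop}
\begin{proof}
We write $S$ for $S\iota$. There is a triangle of $\Amin$-bimodules
\[
\Hom(x,y)\xrightarrow{s}\Hom(Sx,Sy)\to\Hom(x,Fy[1]).
\]
Consider the bimodule map
\[
\theta\colon\Hom(Sx,Sy)\xrightarrow{\ \sim\ }\Hom(Sy,Sx)^*[-n]
\xrightarrow{s^*}\Hom(y,x)^*[-n].
\]
Morphisms $\Hom(x,y)\to\Hom(y,x)^*[-n]$ in the derived category of
bimodules are the same as functionals on $\HH_{-n}(\Amin)$, and $\theta s$
corresponds to $\tau\circ\HH(S)$. This functional is
$\tau\circ(1-\Phi)\circ\rho=0$ by \eqref{eq:key}. So $\theta$ factors
through a bimodule map
\[
\bar\theta\colon\Hom(x,Fy[1])\to\Hom(y,x)^*[-n].
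\]
We must show that $\bar\theta$ is a quasi-isomorphism. The image of $R$
generates $\Amin$, so we may take $x=Rd$. Then
$s\colon\Hom(y,Rd)\to\Hom(Sy,SRd)$ is split by the counit. Hence $\theta$
is surjective on cohomology, and so is $\bar\theta$. Since $R\simeq FL[1]$,
the source of $\bar\theta$ is $\Hom(Ld,y)\simeq\Hom(d,Sy)$. Its target is
$\Hom(Sy,d)^*[-n]$. Their cohomologies have the same finite dimension by
Serre duality in $\mcD$, which finishes the proof.
\end{proof}

\begin{thm}\label{thm:num}
Every local system $\fL$ on $\Sigma\setminus B$ with smooth and proper
fiber extends to a perverse schober $\fP$ with proper vanishing categories
and
\[
\Knum(\fP)_\bQ\simeq\IC(\Knum(\fL)_\bQ).
\]
If $\fL$ is a local system of $n$-Calabi--Yau categories, then $\fP$ is
$n$-Calabi--Yau.
\end{thm}
\begin{proof}
At $b\in B$, use the functor $S\iota$ attached to $\Phi_b$. Then apply
Lemma \ref{lem:IC} and Propositions \ref{prop:num} and \ref{prop:CY}.
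\end{proof}

\section{Construction of perverse schobers}\label{sec:construct}
The category $\Amin$ does not suffice for localizing invariants. Indeed
$\rho R\simeq\id$, so $R$ kills no class in $\sI_*(\mcD)$. In this section
we enlarge it.

\subsection{Lifting relations between functors}

\begin{lem}\label{lem:strict}
Let $\varphi\colon\mcP\to\mcC$, $h_0\colon\mcP\to\mcE$ and
$f_0\colon\mcE\to\mcC$ be functors with $[\varphi]=[f_0h_0]$ in
$K_0(\Fun(\mcP,\mcC))$. Then there are a dg category $\mcG$ and functors
\[
h\colon\mcP\to\mcG,\qquad p\colon\mcG\to\mcE,\qquad f\colon\mcG\to\mcC
\]
with the following properties:
\begin{enumerate}
\item $fh\simeq\varphi$ and $ph\simeq h_0$.
\item For every rational localizing invariant, $\sI_*(p)$ is an
isomorphism and $\sI_*(f)=\sI_*(f_0p)$.
\item $h$ is fully faithful.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1.} We show that every functor $\mcP\to\mcC$ of class zero
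factors through an acyclic category. Let $\mcS$ be the full subcategory of
the homotopy category of $\Fun(\mcP,\mcC)$ consisting of the functors
which, up to isomorphism, factor in this way. It is closed under shifts.
It is closed under cones, since the cone of
$\alpha\colon f_1h_1\to f_2h_2$ is the composition
\[
\mcP\xrightarrow{(h_1,h_2,\alpha)}(f_1\downarrow f_2)\xrightarrow{\Cone}\mcC,
\]
and the comma category is acyclic when the sources of $f_1,f_2$ are.

By \cite{kra24}, there are a smooth projective surface $Y$ with a full
exceptional collection and a non-zero admissible subcategory
$\mcZ\subset D^b(Y)$ with $K_0(\mcZ)=0$. The category
$\Fun(\mcZ,\mcZ)\simeq\mcZ^{\op}\otimes\mcZ$ is admissible in
$D^b(Y)^{\op}\otimes\mcZ$, which has a semi-orthogonal decomposition into
copies of $\mcZ$. So $[\id_\mcZ]=0$, and $\mcP\otimes\mcZ$ is acyclic. For
a non-zero object $z\in\mcZ$, the composition
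\[
\mcP\xrightarrow{(-)\boxtimes z}\mcP\otimes\mcZ
\xrightarrow{\id\otimes\Hom(z,-)}\mcP
\]
is the tensor product with the complex $\Hom(z,z)$, and it has $\id_\mcP$
as a direct summand. Thus every functor $\mcP\to\mcC$ is a direct summand
of an object of $\mcS$, and Theorem \ref{thm:thomason} applies.

\emph{Step 2.} By Step 1 we can write
$\varphi\oplus f_0h_0[1]\simeq f_1h_1$, where the source of $f_1$ is
acyclic. Let $\alpha\colon f_0h_0[1]\to f_1h_1$ be the inclusion, whose
cone is $\varphi$. Put
\[
\mcG'=(f_0[1]\downarrow f_1),\qquad h'=(h_0,h_1,\alpha),\qquad f'=\Cone,
\]
and let $p'\colon\mcG'\to\mcE$ be the first projection. These data satisfy
(1) and (2).

\emph{Step 3.} We obtain (3) from the mapping cylinder of
\cite[Section 2]{rsw25}. Let $\widehat\mcP$ and $\widehat\mcG'$ be the
categories of $\aleph_1$-compact modules over $\mcP$ and $\mcG'$. They
have countable direct sums, so they are acyclic by the Eilenberg swindle.
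Let $\mcG$ be the comma category of the inclusion $\mcG'\to\widehat\mcG'$
and the extension $\widehat\mcP\to\widehat\mcG'$ of $h'$. The projection
$\mcG\to\mcG'$ induces an isomorphism on every $\sI_*$. Define $p$ and $f$
by composing it with $p'$ and $f'$, and put $h(x)=(h'x,x,\id)$. Then
\[
\Hom(hx,hy)\simeq\Hom(h'x,h'y)\times_{\Hom(h'x,h'y)}\Hom(x,y)\simeq\Hom(x,y),
\]
as required.
\end{proof}

\subsection{Spherical functors with prescribed decategorification}
We now show that every factorization of $1-[\Phi]$ by rational
correspondences comes from a spherical functor.

\begin{thm}\label{thm:realize}
Let $\mcE$ be a dg category and $e\in\Corr(\mcE,\mcE)$ an idempotent. Let
$u\in\Corr(\mcD,\mcE)$ and $v\in\Corr(\mcE,\mcD)$ satisfy
\[
eu=u,\qquad ve=v,\qquad vu=1-[\Phi].
\]
Then there is a spherical functor $S_\mcA\colon\mcA\to\mcD$ with twist
$\Phi$ and the following property. For every rational localizing
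invariant, there is an isomorphism $\sI_*(\mcA)\simeq e\,\sI_*(\mcE)$ under
which $S_\mcA$ induces $v$ and its right adjoint induces $u$.
\end{thm}
\begin{proof}
\emph{Step 1: an integral relation.} Replacing $(u,v)$ by $(u/c,cv)$ does
not change the isomorphism class of the induced diagram. So we may assume
that $v$ is the class of a functor $\tilde v$. For a sufficiently divisible
integer $m>0$, there are functors $\tilde u$, $e_+$, $e_-$ with classes
$mu$, $me$, $m(1-e)$ such that
\begin{equation}\label{eq:integral}
[\tilde v\tilde u]=m(1-[\Phi]),\qquad[\tilde ve_-]=0
\end{equation}
hold in the integral Grothendieck groups. Take copies $\mcE_k$ of $\mcE$
and put
\[
\mcE_\bullet=\bigoplus_{k\geq0}\mcE_k,\qquad
\mcP=\Amin\oplus\bigoplus_{k\geq1}\mcE_k .
\]
We define three functors.
\begin{itemize}
\item $\psi\colon\mcP\to\Amin$ is $\id^{\oplus m}$ on $\Amin$ and zero on
each $\mcE_k$.
\item $h_0\colon\mcP\to\mcE_\bullet$ is $\tilde u\rho\colon\Amin\to\mcE_0$
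on $\Amin$, and is $(e_-,e_+)\colon\mcE_k\to\mcE_{k-1}\oplus\mcE_k$ on
$\mcE_k$.
\item $f_0\colon\mcE_\bullet\to\Amax$ is $\kappa\tilde v$ on $\mcE_0$ and
zero on the other summands.
\end{itemize}
The functor $f_0h_0$ is $\kappa\tilde v\tilde u\rho$ on $\Amin$, is
$\kappa\tilde ve_-$ on $\mcE_1$, and is zero on $\bigoplus_{k\geq2}\mcE_k$.
By \eqref{eq:key} and \eqref{eq:integral}, we have $[f_0h_0]=[\iota\psi]$.
Let $\mcG,h,p,f$ be given by Lemma \ref{lem:strict} for
$\varphi=\iota\psi$.

\emph{Step 2: the spherical functor.} Put $\mcQ=\Amax/\Amin$ and
$\mcB=\mcG/h(\mcP)$. Since $fh\simeq\iota\psi$ takes values in $\Amin$, the
functor $f$ induces a functor $\mcB\to\mcQ$. We define
\[
\mcA\coloneqq\Amax\times_\mcQ\mcB,\qquad S_\mcA(x,b)\coloneqq Sx .
\]
Let $j\colon\Amin\to\mcA$ be the embedding $z\mapsto(z,0)$. We have
\[
\Hom(jz,(x,b))\simeq\Hom(z,x),\qquad\Hom((x,b),jz)\simeq\Hom(x,z).
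\]
So $jL$ and $jR$ are the adjoints of $S_\mcA$. By Lemmas \ref{lem:extend}
and \ref{lem:segal}, $S_\mcA$ is spherical with twist $\Phi$.

\emph{Step 3: its invariants.} The functor $f$ and the quotient functor
$\mcG\to\mcB$ define $g\colon\mcG\to\mcA$, with $gh\simeq j\psi$. Thus
$(\psi,g,\id)$ is a morphism from the exact sequence
$\mcP\to\mcG\to\mcB$ to the sequence $\Amin\to\mcA\to\mcB$, which is exact
by Lemma \ref{lem:pullback}. Identifying $\sI_*(\mcG)$ with
$\sI_*(\mcE_\bullet)$ by $p$, we obtain a long exact sequence
\[
\cdots\to\sI_*(\mcP)\xrightarrow{(-\psi,h_0)}
\sI_*(\Amin)\oplus\bigoplus_{k\geq0}\sI_*(\mcE_k)
\xrightarrow{j+g}\sI_*(\mcA)\to\cdots .
\]
The first map sends $x\in\sI_*(\Amin)$ to $m(-x,u\rho x)$. For $k\geq1$, it
sends $e\,\sI_*(\mcE_k)$ isomorphically to $e\,\sI_*(\mcE_k)$, and
$(1-e)\sI_*(\mcE_k)$ isomorphically to $(1-e)\sI_*(\mcE_{k-1})$. So it is
injective, and $e\,\sI_*(\mcE_0)$ is a complement to its image. Therefore
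$g$ induces an isomorphism $e\,\sI_*(\mcE_0)\simeq\sI_*(\mcA)$, under which
$j$ becomes $u\rho$. By \eqref{eq:sections}, the right adjoint $jR$ becomes
$u\rho R=u$. Finally $S_\mcA g=Sf$ acts on $\sI_*(\mcE_0)$ as
$S\kappa\tilde v=v$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
For a local system $\fL$ on $\Sigma\setminus B$ with smooth and proper
fiber $\mcD$, the following are equivalent:
\begin{enumerate}
\item $\fL$ extends to a perverse schober $\fP$ such that
$\sI_*(\fP)\simeq\IC(\sI_*(\fL))$ for every rational localizing invariant
$\sI$.
\item $1-[\Phi_b]$ is regular in $\Corr(\mcD,\mcD)$ for every $b\in B$.
\end{enumerate}
In this case, all the signs of $\fP$ can be taken to be $+1$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:IC} we may treat one puncture at a time. Write
$\Phi=\Phi_b$ and $N=1-[\Phi]$.

Suppose that $NgN=N$. Apply Theorem \ref{thm:realize} with $\mcE=\mcD$,
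$e=u=gN$ and $v=N$. The map $u$ is onto $e\,\sI_*(\mcD)$, and $v$ is
injective on this subspace because $gv=e$. So $S_\mcA$ is $\sI_*$-minimal
for every $\sI$.

Conversely, let $S\colon\mcA\to\mcD$ be a spherical functor with twist
$\Phi^{\pm1}$ which is $\sI_*$-minimal for every $\sI$. Since
$1-[\Phi]^{-1}$ and $N$ differ by a unit, we may assume that the twist is
$\Phi$. As $\mcD$ is smooth and proper, we have
$\Fun(\mcD,-)\simeq\mcD^{\op}\otimes(-)$. Hence
\[
\sI'=K(\Fun(\mcD,-))_\bQ,\qquad
\sI''=\Cone(1-\Phi^*\colon\sI'\to\sI')
\]
are rational localizing invariants, where $\Phi^*$ is precomposition with
$\Phi$. We have $\sI'_0=\Corr(\mcD,-)$, and $\sI''_0$ contains
$\Corr(\mcD,-)/\Corr(\mcD,-)N$ as a subfunctor. The class of $R$ in
$\sI''_0(\mcA)$ is killed by $S$, because $[SR]=N$. By $\sI''_*$-minimality,
$[R]=\gamma N$ for some $\gamma\in\Corr(\mcD,\mcA)$. By $\sI'_*$-minimality,
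$\gamma=[R]g$ for some $g\in\Corr(\mcD,\mcD)$. Therefore
$N=[S][R]=[S][R]gN=NgN$.
\end{proof}

\section{Calabi--Yau hypersurfaces}\label{sec:hyp}
Let $X$ be a smooth projective variety, and let $W\subset K_0(X)_\bQ$ be a
finite dimensional subspace on which the Euler form is non-degenerate. For
$z,x\in W$, the kernel $z^\vee\boxtimes x$ acts on $K_0(X)_\bQ$ as
$\chi(z,-)x$. The span $M(W)\subset K_0(X\times X)_\bQ$ of these kernels is
closed under composition.

\begin{lem}\label{lem:matrix}
The action on $W$ gives an isomorphism $M(W)\simeq\End_\bQ(W)$. In
particular, every element of $M(W)$ is regular.
\end{lem}
\begin{proof}
In $W\otimes W\to M(W)\to\End_\bQ(W)$, the first map is surjective and the
composition is bijective. Every element of a matrix algebra over a field
is regular.
\end{proof}

Now let $i\colon X\hookrightarrow\bP^{n+1}$ be a smooth hypersurface of
degree $d$, and let $W$ be the span of the classes $[\mcO_X(k)]$,
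$k\in\bZ$. Then $W=\bQ[y]/(y^{n+1})$, where $y=1-[\mcO_X(-1)]$. By
Riemann--Roch,
\begin{equation}\label{eq:gram}
\chi(y^k,y^l)=0\quad\text{if }k+l>n,\qquad
\chi(y^k,y^l)=\pm d\quad\text{if }k+l=n .
\end{equation}
So the Euler form is non-degenerate on $W$. The next lemma is the
$K$-theoretic form of a well-known consequence of the excess intersection
formula.

\begin{lem}\label{lem:beilinson}
We have $1-[(-)\otimes\mcO_X(1)]\in M(W)$.
\end{lem}
\begin{proof}
The kernel of $i^*i_*$ is the derived restriction to $X\times X$ of the
structure sheaf of the diagonal of $\bP^{n+1}$. Its class lies in $M(W)$ by
Beilinson's resolution. Its cohomology sheaves are $\mcO_\Delta$ in degree
$0$ and $\mcO_\Delta(-d)$ in degree $-1$. Hence
$\Delta_*(1-[\mcO_X(-d)])\in M(W)$. The classes $1-[\mcO_X(-d)]$ and
$1-[\mcO_X(1)]$ generate the same ideal $(y)$ of $W$, and $M(W)$ is stable
under composition with $\Delta_*w$ for $w\in W$. The lemma follows.
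\end{proof}

\begin{thm}\label{thm:hyp}
Let $n\geq1$ and $d=n+2$. Then $\fL_X$ extends to a perverse schober $\fP$
such that $\sI_*(\fP)\simeq\IC(\sI_*(\fL_X))$ for every rational localizing
invariant $\sI$. In particular $\Ktop_\bQ(\fP)\simeq\IC(\bL_X)$, and the
rational topological $K$-groups of the vanishing categories at
$\infty,1,0$ have dimensions $n,1,n+1$.
\end{thm}
\begin{proof}
We have $1-[\Phi_\infty]\in M(W)$ by Lemma \ref{lem:beilinson}, and
$1-[\Phi_1]=[\mcO_X\boxtimes\mcO_X]\in M(W)$. Hence
$1-[\Phi_1\Phi_\infty]\in M(W)$, and this element differs from $1-[\Phi_0]$
by a unit. The first assertion now follows from Lemma \ref{lem:matrix} and
Theorem \ref{thm:criterion}.

The dimensions are the ranks of these three elements of $M(W)$ on
$H^*(X,\bQ)$, which equal their ranks on $W$. The first two are $n$ and $1$.
Suppose that $x\in W$ is fixed by $\Phi_1\Phi_\infty$, so that
$x(1)-x=\chi(x(1))[\mcO_X]$. Comparing ranks gives $\chi(x(1))=0$, and hence
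$x(1)=x$. Thus $x$ is a multiple of $y^n$ with $\chi(x)=0$, and $x=0$. So
the third rank is $n+1$, as computed in the proof of
\cite[Theorem 6.7]{ko}.
\end{proof}

\begin{ex}
The element $1-[\Phi]$ is also regular in the following cases.
\begin{enumerate}
\item Some positive power of $\Phi$ is a shift. Then $[\Phi]$ has finite
order, and it generates a product of fields.
\item $\Phi$ is the tensor product with a line bundle on a projective K3
surface $X$. Let $o$ be the Beauville--Voisin zero-cycle. We have
$\Delta_*o=o\times o$, and $\Delta_*D=D\times o+o\times D$ for every divisor
$D$ \cite[Proposition 2.6]{bv04}. By Grothendieck--Riemann--Roch,
$1-[\Phi]\in M(W)$, where $W$ consists of the classes whose Chern character
is a combination of $1$, divisors and $o$.
\end{enumerate}
\end{ex}

\section{Obstructions and geometric vanishing categories}\label{sec:obst}
By Lemma \ref{lem:IC}, the three propositions below prove Theorem
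\ref{thm:intro3}.

\subsection{An Abel--Jacobi obstruction}

\begin{prop}\label{prop:AJ}
Let $X$ be an elliptic curve and let $\mcL\in\Pic^0(X)$ have infinite order.
No spherical functor $S\colon\mcA\to D^b(X)$ with twist
$(-)\otimes\mcL^{\pm1}$ is $\Ktop_\bQ$-minimal.
\end{prop}
\begin{proof}
The twist acts trivially on $H^*(X,\bQ)$, so minimality would give
$\Ktop_\bQ(\mcA)=0$. Assume this, and put $a=R\mcO_X$. Then
$c\coloneqq c_1(Sa)=\mp[\mcL]$ is non-zero in $\Pic(X)_\bQ$.

By \cite[Proposition 3.2, Lemma 4.3]{ah18}, there is a motivic spectrum
$\KGL(\mcA)$, functorial in $\mcA$, which represents the homotopy $K$-theory
of $\mcA\otimes\Perf(-)$ and has Betti realization $\Ktop(\mcA)$. Its
rationalization is an object of Voevodsky's category of motives with
rational coefficients \cite[Section 16]{cd19}. There $c$ is the composition
\[
\bQ\xrightarrow{a}\KGL(\mcA)_\bQ\xrightarrow{S}\KGL(D^b(X))_\bQ
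\xrightarrow{c_1}\mathsf{M}(X)^\vee(1)[2],
\]
where $\mathsf{M}(X)$ is the motive of $X$. Write $\KGL(\mcA)_\bQ$ as a
filtered colimit of geometric motives. The Betti realization commutes with
colimits, is finite dimensional on geometric motives, and vanishes on
$\KGL(\mcA)_\bQ$. As $\bQ$ is compact, it follows that $c$ factors as
\[
\bQ\to Z_1\to Z_2\to\mathsf{M}(X)^\vee(1)[2],
\]
where $Z_1,Z_2$ are geometric and each of the first two arrows is zero on
Betti cohomology.

Apply the Hodge realization \cite{hub00}. The category of rational mixed
Hodge structures has cohomological dimension one. So in its bounded derived
category, a morphism which is zero on cohomology has only
$\mathrm{Ext}^1$-components, and the composition of two such morphisms
vanishes. Hence $c$ has class zero in the absolute Hodge cohomology group
$H^2_{\mathcal H}(X,\bQ(1))$. But the cycle class map identifies this group
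with $\Pic(X)_\bQ$, a contradiction.
\end{proof}

\subsection{A discriminant obstruction}

\begin{prop}\label{prop:disc}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $d$. Suppose that
$\mcA$ is geometric and that $S\colon\mcA\to D^b(X)$ is a
$\Ktop_\bQ$-minimal spherical functor with twist $(-)\otimes\mcO_X(\pm1)$.
Then $d^n$ is a square.
\end{prop}
\begin{proof}
Let $\mcA$ be admissible in $D^b(Y)$. By Poincar\'e duality in $K$-theory,
the Euler form on $\Ktop_0(Y)/\mathrm{torsion}$ is unimodular. It is block
triangular for the decomposition induced by
$\langle\mcA^\perp,\mcA\rangle$. So it is also unimodular on
$\Lambda\coloneqq\Ktop_0(\mcA)/\mathrm{torsion}$.

The functor $SL$ acts as multiplication by $y=1-[\mcO_X(\mp1)]$, which has
rank $n$ on $H^*(X,\bQ)$. By minimality, $\Lambda$ has rank $n$. The classes
$Ly^k\in\Lambda$, for $0\leq k<n$, have Gram matrix
\[
\chi(Ly^k,Ly^l)=\chi(y^k,y^{l+1}).
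\]
Its determinant is $\pm d^n$ by \eqref{eq:gram}, which holds for either sign
in $y$. So these classes span a sublattice of finite index, and $d^n$ is the
square of this index.
\end{proof}

\subsection{Quartic surfaces}\label{sec:K3}
A general quartic surface has an irreducible plane section with three nodes
\cite[Theorem 1.1]{che99}. We use it in place of the smooth section chosen
in \cite{ko}.

\begin{prop}\label{prop:K3}
Let $X\subset\bP^3$ be a smooth quartic with an irreducible plane section
$i\colon C\hookrightarrow X$ having three nodes. Then $\fL_X$ extends to a
perverse schober $\fP$ with signs
$(\epsilon_\infty,\epsilon_1,\epsilon_0)=(1,1,-1)$ and geometric vanishing
categories, such that $\Ktop_\bQ(\fP)\simeq\IC(\bL_X)$.
\end{prop}
\begin{proof}
The functor $i_*\colon\Perf(C)\to D^b(X)$ has adjoints $i^*$ and
$i^!=i^*(-)(1)[-1]$, and it is spherical with twist $\Phi_\infty$. This is
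the usual example of a divisor, whose proof only uses the Koszul resolution
of $\mcO_C$.

Let $\mcF$ be the direct sum of $\mcO_C$ and the ideal sheaf of the nodes,
and put $\mcR=\mathcal{E}nd(\mcF)$. We use the following results of
Burban--Drozd \cite{bd11}; for (b) and (c) see Theorem 2.6 and Remark 2.7 in
the arXiv version.
\begin{enumerate}
\item[(a)] Since $C$ is rational, $D^b(\mathrm{coh}\,\mcR)$ has a full
exceptional collection, with one object for each node and two more objects.
\item[(b)] The exact functor $G=\mathcal{H}om_\mcR(\mcF,-)$ to
$\mathrm{coh}\,C$ has left adjoint $\mcF\otimes(-)$ and right adjoint
$\mathcal{H}om(\mcF^\vee,-)$. The derived left adjoint is fully faithful on
$\Perf(C)$.
\item[(c)] At each node there is a simple module which is killed by $G$ and
has a local projective resolution $0\to P_3\to P_2\to P_1$ by pairwise
non-isomorphic indecomposable projectives.
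\end{enumerate}
The three simple modules in (c) are exceptional and mutually orthogonal. Let
$\mcA_\infty$ be their right orthogonal. By (a), we have
$\dim\Ktop_\bQ(\mcA_\infty)=5-3=2$. Since $C$ is Gorenstein and $\mcF$ is
torsion free, the two derived adjoints of $G$ agree on $\Perf(C)$. Hence
they embed $\Perf(C)$ in $\mcA_\infty$. Both adjoints of
\[
i_*G\colon\mcA_\infty\to D^b(X)
\]
take values in this copy of $\Perf(C)$, on which the functor is $i_*$. By
Lemma \ref{lem:extend}, it is spherical with twist $\Phi_\infty$.

At $1$ we take $\mcA_1=D^b(\mathrm{pt})$, with $\bC\mapsto\mcO_X$. Let
$\mcA_0$ be the gluing of $\mcA_1$ and $\mcA_\infty$ along the bimodule of
morphisms between their images in $D^b(X)$. By \cite[Theorem B]{bar20}, it
has a spherical functor to $D^b(X)$ with twist
$\Phi_1\Phi_\infty=\Phi_0^{-1}$. Gluings of geometric categories along proper
bimodules are geometric \cite[Theorem 4.15]{orl16}, so all three categories
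are geometric. Their rational topological $K$-groups have dimensions
$2,1,3$. These are the ranks computed in the proof of Theorem \ref{thm:hyp},
so the three functors are $\Ktop_\bQ$-minimal.
\end{proof}

\end{document}
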